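\documentclass[11pt,twoside,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\renewcommand{\phi}{\varphi}
\newcommand{\intr}{\operatorname{int}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\hm}{\operatorname{Hm}}
\newcommand{\h}{\operatorname{h}}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subset}

\begin{document}

\title{A Crofton formula and nondegeneracy of zz-distance for monotone
M\"obius structures on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Buyalo proved that the zz-distance of a ptolemaic M\"obius structure on the circle
is a proper geodesic metric with the natural topology, provided that the structure
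satisfies a quantitative monotonicity axiom. We give a short proof based on a
Crofton formula for the length of a side of a zz-path. It needs only plain
monotonicity and does not use the Ptolemy inequality. It also shows that all lines are geodesics.
\end{abstract}

\section{Introduction}

A {\em M\"obius structure} $M$ on the circle $X=S^1$ records the cross-ratios of
a semi-metric $|xy|$ on $X$. In his work on the inverse problem of M\"obius geometry,
that of realizing $M$ on the boundary of a hyperbolic space, Buyalo \cite{Bu18}
fills in the circle by the space $\hm$ of harmonic pairs. A point of $\hm$ consists
of two pairs of points of $X$, its axes, which play the role of two orthogonal
geodesics. Keeping one axis fixed and moving the other, we trace a {\em line} in $\hm$,
and cross-ratios define a length on each line. A {\em zz-path} is a finite chain of segments
of lines, and the {\em zz-distance} $\de(q,q')$ is the infimum of the lengths of
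zz-paths joining $q$ to $q'$.

The construction rests on two axioms.
\begin{itemize}
\item[(T)] The $M$-topology on $X$ is the usual topology of the circle.
\item[(M)] If the pairs $(x,y)$ and $(z,u)$ separate each other, then
$$|xy|\cdot|zu|>\max\{|xz|\cdot|yu|,\ |xu|\cdot|yz|\}.$$
\end{itemize}
The main theorem of \cite{Bu19a} says that $\de$ is a complete, proper and geodesic
metric which induces the natural topology. It assumes (T), the Ptolemy
inequality, and the following axiom, which is modelled on the SRA-free condition of Zolotov \cite{Zo18}.
\begin{itemize}
\item[(M($\al$))] For a fixed $0<\al<1$ and all pairs $(x,y)$, $(z,u)$ that separate each other,
$$|xy|\cdot|zu|\ge\max\{|xz|\cdot|yu|+\al|xu|\cdot|yz|,\ \al|xz|\cdot|yu|+|xu|\cdot|yz|\}.$$
\end{itemize}
That theorem is used in the solution of the inverse problem in \cite{Bu19b}.
Since (M($\al$)) implies (M), it is contained in the following result.

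\begin{thm}\label{thm:main}
Let $M$ be a M\"obius structure on $X=S^1$ satisfying (T) and (M). Then $\de$ is
a finite, nondegenerate metric on $\hm$, and its topology is the one induced from $X^4$.
The space $(\hm,\de)$ is complete, proper and geodesic. Moreover, every line
in $\hm$ is a geodesic.
\end{thm}

The last assertion was proved in \cite[Theorem~1.1]{Bu18} for ptolemaic structures
satisfying an additional Increment axiom.

The proof in \cite{Bu19a} estimates the widths of strips from both sides, controls how
the estimates depend on the infinitely remote point, and follows a zz-path by
induction on its sides. We replace all of this by one identity. Axiom (M) turns
logarithms of cross-ratios into a measure $\mu$ on the set of arcs of $X$. For $q\in\hm$, let
$\phi_q$ take the value $1$, $0$ or $-1$ on an arc according as the arc contains
more than two, exactly two, or fewer than two of the four points of $q$. Then the length of any
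segment $qq'$ of a line equals
$$\frac14\int|\phi_q-\phi_{q'}|\,d\mu.$$
By the triangle inequality, this integral is a lower bound for $\de(q,q')$ for all $q,q'\in\hm$.
Nondegeneracy follows at once, and properness follows from Fatou's lemma. The only
upper bound we need comes from a single path with five sides.

The measure defined by a positive cross-ratio is well known in the theory of geodesic
currents, see \cite{Bo88,Ha97,MZ16,BIPP21}. So is the idea, going back to Crofton, of
measuring a distance by the geodesics that separate two points, see \cite{Gl17,DM22},
and see \cite{CDH10} for measured walls and medians. Common perpendiculars and the five-sided
path are taken from \cite{Bu17,Bu18}. The new steps are the use of $\phi_q$, and the
observation that the five-sided path can be made short. We prove all the facts about
M\"obius structures that we use.

\section{M\"obius structures}

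\subsection{Basic notions}

A {\em semi-metric} on $X$ is a symmetric function $|xy|\ge0$ that vanishes exactly on
the diagonal. Its values are finite, except that one point may be {\em infinitely remote}, that is, at distance
$\infty$ from all the others. A M\"obius structure $M$ is the class of all semi-metrics
with given cross-ratios $|xz||yu|/(|xu||yz|)$ of distinct points, where
infinite factors are cancelled. Replacing the value $\infty$ by $1$ changes no cross-ratio,
so we can fix a finite semi-metric $|xy|$ in $M$. It is not assumed to be continuous.
For $\om\in X$, the semi-metric
$$|xy|_\om=\frac{|xy|}{|x\om||y\om|}$$
belongs to $M$ and has $\om$ as its infinitely remote point. The {\em $M$-topology} is
generated by the open balls of such semi-metrics with centers different from $\om$.

From now on we assume (T) and (M). We orient $X$ and write $[s,t]$ for the closed arc running from $s$
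to $t$ in the positive direction, with $[s,s]=\{s\}$. For distinct $x,y\in X$ put
$$f_{xy}:X\to[-\infty,\infty],\qquad f_{xy}(z)=\ln\frac{|xz|}{|yz|}.$$
For a pair $a=(x,y)$ we also write $f_a$; the order of the pair affects only the sign.

\begin{lem}\label{lem:f}
The function $f_{xy}$ maps each of the arcs $[x,y]$, $[y,x]$ homeomorphically onto $[-\infty,\infty]$.
\end{lem}

\begin{proof}
We have $\exp f_{xy}(z)=|xy|\cdot|xz|_y$. So the sets $\{f_{xy}<r\}$ and
$\{f_{xy}>r\}=\{f_{yx}<-r\}$ are open by (T), and $f_{xy}$ is continuous.
If $x,z,z',y$ follow in this order along one of the arcs, then (M) gives
$|xz'||yz|>|xz||yz'|$, that is, $f_{xy}(z)<f_{xy}(z')$. Finally, $f_{xy}(x)=-\infty$ and
$f_{xy}(y)=\infty$.
\end{proof}

\subsection{The measure of a M\"obius structure}

Let $\Om=\{(s,t)\in X^2:s\ne t\}$. A {\em box} is a product $I\times J\sub\Om$ of
disjoint closed arcs $I=[x,x']$, $J=[y,y']$. We put
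$$m(I,J)=\ln\frac{|xy||x'y'|}{|xy'||x'y|}.$$
This quantity is symmetric in $I,J$, is additive under subdivision of either arc, and vanishes
if one of the arcs is a point. Otherwise it is positive by (M), and
\begin{equation}\label{eq:m}
m(I,J)=f_{yy'}(x)-f_{yy'}(x')=\text{the length of the interval }f_{yy'}(I).
\end{equation}
In particular, a positive $m(I,J)$ strictly increases when either arc is enlarged.

\begin{lem}\label{lem:measure}
The function $m$ is continuous in the ends of the arcs, and there is a Borel measure $\mu$ on $\Om$
with $\mu(I\times J)=m(I,J)$ for all boxes. This measure is invariant under the flip $(s,t)\mapsto(t,s)$,
is positive on nonempty open sets, and vanishes on the sets $\{s=\om\}$ and $\{t=\om\}$, $\om\in X$.
\end{lem}

\begin{proof}
Fix a box $I^+\times J^+$ with nonempty interior. For two boxes inside it, the values of $m$ differ by
at most a sum of four terms $m(E,J^+)$ or $m(I^+,E)$, where $E$ runs over the subarcs
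of $I^+$ and $J^+$ joining corresponding ends. By (\ref{eq:m}) and Lemma~\ref{lem:f}, these
terms tend to zero as the arcs $E$ shrink. This proves continuity.

By the Lebesgue--Stieltjes theorem \cite[Theorem~12.5]{Bi95}, a nonnegative additive function of
subrectangles of a plane rectangle which is continuous in the vertices extends to a unique finite
Borel measure. We apply it on each box. The interiors of boxes cover $\Om$, and the measures
agree on overlaps by uniqueness, so they define $\mu$. The remaining assertions follow from
the corresponding properties of $m$.
\end{proof}

\subsection{Harmonic pairs}

Two unordered pairs $a=(x,y)$, $b=(z,u)$, each consisting of distinct points, form a {\em harmonic pair}
with {\em axes} $a,b$ if
$$|xz|\cdot|yu|=|xu|\cdot|yz|,$$
or equivalently $f_a(z)=f_a(u)$. The set of harmonic pairs $q=(a,b)$, with $(a,b)$ and $(b,a)$
identified, is denoted by $\hm$.

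By Lemma~\ref{lem:f}, the axes of $q$ separate each other. So $q$ is determined by its four
distinct points, and we may regard it as a subset of $X$. The topology induced from $X^4$ is metrizable, and
$q_n\to q$ means that the points of $q_n$, suitably numbered, converge to those of $q$.
The notation $q_n\to q$ always refers to this topology.

Let $x_1,\dots,x_4$ be distinct points in cyclic order, and let $I_i=[x_i,x_{i+1}]$, with indices
modulo 4. By the definition of $m$, these points form a harmonic pair if and only if
\begin{equation}\label{eq:harm}
m(I_1,I_3)=m(I_2,I_4).
\end{equation}

\section{Lines and zigzag paths}

\subsection{Lines}

The {\em line} $\h_a\sub\hm$ consists of all harmonic pairs with axis $a=(x,y)$. By
Lemma~\ref{lem:f}, there is a homeomorphism $\rho_a:X\to X$ that exchanges the arcs
$[x,y]$, $[y,x]$ and preserves $f_a$. The points of $\h_a$ are the pairs $(a,b)$ with
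$b=(z,\rho_a(z))$, $z\notin a$, and $f_a(z)$ is a coordinate that identifies $\h_a$ with $\R$.
For $q=(a,b)$, $q'=(a,b')$ with $b=(z,u)$, $b'=(z',u')$, the {\em length} of the segment $qq'\sub\h_a$ is
$$|qq'|=|f_a(z)-f_a(z')|=\left|\ln\frac{|xz'||yz|}{|xz||yz'|}\right|.$$
If $q\ne q'$, then by Lemma~\ref{lem:f} we can name the points so that their cyclic order is
$x,z,z',y,u',u$. Then (\ref{eq:m}) gives
\begin{equation}\label{eq:length}
|qq'|=m([z,z'],[y,x])=m([u',u],[x,y]).
\end{equation}
Thus, by Lemma~\ref{lem:measure}, $|qq'|$ is continuous in $(a,b,b')$, including the case $b=b'$.

Pairs $b,c$ are in {\em strong causal relation} if they are the ends of two disjoint
closed arcs. The axes $b,b'$ above are an example. A pair $a$ is a {\em common perpendicular} to $b,c$ if both $(a,b)$ and
$(a,c)$ are harmonic. Existence and uniqueness in the next lemma are known, see
\cite[Lemmas~3.2 and 4.2]{Bu18}, where the proof of uniqueness is credited to Schroeder.
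We arrange the argument so that it also yields continuity.

\begin{lem}\label{lem:perp}
Pairs $b,c$ in strong causal relation have a unique common perpendicular. For fixed $c$, it
depends continuously on $b$.
\end{lem}

\begin{proof}
Let $I,J$ be the disjoint arcs with ends $b,c$ respectively, and let $I^*,J^*$ be the closures
of their complements. Note that $\rho_c(I)\sub\intr J$. The common perpendiculars are exactly the pairs
$(x,\rho_c(x))$, where $x\in\intr I$ is a zero of the continuous function
$$g(x)=f_b(x)-f_b(\rho_c(x)).$$
Let $E\sub\intr I$ be a closed arc other than a point, and let $E'=\rho_c(E)$. Since
$J\subsetneq I^*$, $I\subsetneq J^*$ and $f_c(E)=f_c(E')$, we have
$$m(E,I^*)>m(E,J)=m(E',J^*)>m(E',I).$$
By (\ref{eq:m}), the outer terms are the lengths of $f_b(E)$ and $f_b(E')$.
So $g$ takes different values at the ends of $E$, and therefore $g$ is strictly monotone. It tends to $-\infty$
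and $\infty$ at the two ends of $I$, because $f_b$ is bounded on $J$. Hence $g$ has exactly one zero.

Take points $x^-,x^+\in\intr I$ arbitrarily close to this zero, one on each side. The values
$g(x^\pm)$ have opposite signs. They depend continuously on $b=(z,u)$, since
$g(x)=f_{xy}(z)-f_{xy}(u)$ with $y=\rho_c(x)$. So the zero stays between $x^-$ and $x^+$ when $b$
is moved slightly.
\end{proof}

\subsection{Zigzag paths}

A {\em zz-path} is given by a sequence $q_0,\dots,q_k\in\hm$ in which any two consecutive terms
lie on a common line. Its {\em sides} are the segments $q_{i-1}q_i$, and its length is
$\sum_i|q_{i-1}q_i|$. The infimum of the lengths of zz-paths from $q$ to $q'$ is denoted by $\de(q,q')$.
In \cite{Bu18,Bu19a} the line is required to change at each vertex. This gives the same $\de$,
since deleting a trivial side or merging two consecutive sides on one line does not increase length.
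Clearly, $\de$ is symmetric and satisfies the triangle inequality.

\begin{pro}\label{pro:upper}
The distance $\de$ is finite. If $q_n\to q$ in $\hm$, then $\de(q,q_n)\to0$.
\end{pro}

\begin{proof}
Let $q=(a,b)$ and $q'=(a',b')$. Choose $c$ in strong causal relation with both $b$ and $b'$, for
instance inside one component of $X\sm(b\cup b')$. Let $e$ be the common perpendicular to $b,c$, and $e'$
the common perpendicular to $b',c$. As in \cite[Lemma~3.3]{Bu18}, we obtain the zz-path
$$(a,b),\quad(e,b),\quad(e,c),\quad(e',c),\quad(e',b'),\quad(a',b')$$
from $q$ to $q'$. So $\de$ is finite.

Now let $q'=q_n=(a_n,b_n)$, where $a_n\to a$ and $b_n\to b$. Given $\ep>0$, choose $c$ so that
$(a,c)$ lies on $\h_a$ at distance $\ep$ from $q$. Then $c$ is in strong causal relation with $b$,
and hence with $b_n$ for large $n$. By Lemma~\ref{lem:perp}, $e=a$ and $e'\to a$. So the lengths
of the five sides tend to $0,\ep,0,\ep,0$, and $\limsup\de(q,q_n)\le2\ep$.
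\end{proof}

\section{Metric on $\hm$}

\subsection{Crofton formula and nondegeneracy}

Let $p\in X^4$, where repeated entries are allowed. For $(s,t)\in\Om$, let $N_p(s,t)$ be the number
of entries of $p$ that lie in $[s,t]$. We define
$$\phi_p=\sign(N_p-2),\qquad D(p,p')=\frac14\int_\Om|\phi_p-\phi_{p'}|\,d\mu\in[0,\infty].$$
The order of the entries is irrelevant, so these definitions apply to points of $\hm$.

\begin{lem}\label{lem:crofton}
If $q,q'$ lie on a line, then $D(q,q')=|qq'|$. Consequently, $D\le\de$ on $\hm\times\hm$.
\end{lem}

\begin{proof}
Assume $q\ne q'$, and name the points $x,z,z',y,u',u$ as in (\ref{eq:length}). We may ignore the null set
of those $(s,t)$ for which $s$ or $t$ is one of these points.

If $[s,t]$ contains both $x$ and $y$, then it contains $[x,y]$ or $[y,x]$, so
$\phi_q=\phi_{q'}=1$. If it contains neither, then it lies in $[x,y]$ or $[y,x]$, so
$\phi_q=\phi_{q'}=-1$.

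The arcs containing $x$ but not $y$ are those with $s\in[y,x]$, $t\in[x,y]$. For them,
$N_q$ and $N_{q'}$ belong to $\{1,2,3\}$, and therefore
$$\phi_q-\phi_{q'}=N_q-N_{q'}=\mathbf 1_{[z,z']}(t)+\mathbf 1_{[u',u]}(s).$$
By (\ref{eq:length}), the integral over these arcs is
$$m([y,x],[z,z'])+m([u',u],[x,y])=2|qq'|.$$
The arcs containing $y$ but not $x$ contribute the same amount, because the flip preserves $\mu$ and
reverses the signs of $\phi_q$ and $\phi_{q'}$. Thus $D(q,q')=|qq'|$.

Since $D$ satisfies the triangle inequality, the length of any zz-path is at least the $D$-distance
between its ends.
\end{proof}

\begin{lem}\label{lem:positive}
If $q,q'\in\hm$ are distinct, then $D(q,q')>0$.
\end{lem}

\begin{proof}
Take $x\in q\sm q'$ and $t\notin q\cup q'$ such that $[x,t]$ contains exactly two points of $q$.
Near $(x,t)\in\Om$ the function $\phi_{q'}$ is constant, whereas $\phi_q$ jumps from $0$ to $-1$
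as the first coordinate passes through $x$. So the two functions differ on a nonempty open set.
\end{proof}

\subsection{Completeness of the distance $\de$}

\begin{pro}\label{pro:compact}
Let $q,q_n\in\hm$ and $r=\limsup\de(q,q_n)<\infty$. Then a subsequence of $q_n$ converges to
some $p\in\hm$ with $D(q,p)\le r$.
\end{pro}

\begin{proof}
Let $x_1^n,\dots,x_4^n$ be the points of $q_n$ in cyclic order, and let $I_i^n=[x_i^n,x_{i+1}^n]$.
Passing to a subsequence, we assume that $x_i^n\to x_i$, and we put $p=(x_1,\dots,x_4)$. Then
$\phi_{q_n}(s,t)\to\phi_p(s,t)$ whenever $s,t\notin p$, that is, almost everywhere. Fatou's lemma
and Lemma~\ref{lem:crofton} give $D(q,p)\le r$. It remains to show that the $x_i$ are distinct, for then
(\ref{eq:harm}) passes to the limit and $p\in\hm$.

Suppose first that a point $\om$ occurs at least three times in $p$. Take an arc $[s,t]$ which has $\om$ in
its interior and contains at most one point of $q$. For any $t'$ in the interior of $[\om,t]$, we have
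$\phi_p=1$ and $\phi_q=-1$ on the box $[s,\om]\times[t',t]$. Hence
$$2D(q,p)\ge m([s,\om],[t',t])=|f_{s\om}(t')-f_{s\om}(t)|.$$
The right-hand side tends to $\infty$ as $t'\to\om$, which contradicts $D(q,p)\le r$.

Now suppose that two entries of $p$ coincide. After passing to a subsequence and renumbering cyclically,
the arcs $I_1^n$ shrink to a point $\om=x_1=x_2$. We have just seen that $x_3,x_4\ne\om$. Choose distinct
points $s,s',\om,t',t$ in this order along an arc $[s,t]$ that misses $x_3$ and $x_4$. For large $n$,
$$[t',t]\sub I_2^n,\qquad I_3^n\sub[t,s],\qquad[s,s']\sub I_4^n.$$
Therefore, by (\ref{eq:harm}),
$$0<m([t',t],[s,s'])\le m(I_2^n,I_4^n)=m(I_1^n,I_3^n)\le m(I_1^n,[t,s])\to0,$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The distance $\de$ is finite by Proposition~\ref{pro:upper} and nondegenerate by
Lemmas~\ref{lem:crofton} and \ref{lem:positive}. For $q,q'$ on a line we have
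$|qq'|=D(q,q')\le\de(q,q')\le|qq'|$, so lines are geodesics.

If $q_n\to q$, then $\de(q,q_n)\to0$ by Proposition~\ref{pro:upper}. Conversely, let
$\de(q,q_n)\to0$. By Proposition~\ref{pro:compact}, every subsequence of $q_n$ has a further subsequence converging to
some $p\in\hm$ with $D(q,p)=0$, and $p=q$ by Lemma~\ref{lem:positive}. So $q_n\to q$.
Both topologies are metrizable, and hence they coincide.

Proposition~\ref{pro:compact} now says that every $\de$-bounded sequence has a $\de$-convergent subsequence.
Thus $(\hm,\de)$ is proper, and in particular complete. It is a length space, since a zz-path is
a curve whose $\de$-length is the sum of the lengths of its sides. By the Hopf--Rinow theorem
\cite[Proposition~I.3.7]{BH99}, a complete locally compact length space is geodesic.
\end{proof}

\end{document}
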